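# Universal-Portfolio Confidence Sequences with Optimal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much memory is needed to reproduce the confidence sequence that Cover's universal portfolio gives for the mean of a bounded process. We store $d$ running sums and replace the data by a Gauss–Lobatto quadrature rule. The resulting intervals contain those of the universal portfolio. On every sequence and at every time, their endpoints differ from those of the universal portfolio by at most $e^{-\pi\sqrt d+O(\log d)}$ times its width. We prove that this rate, including the constant $\pi$, is optimal among all streaming algorithms with a continuously updated state in $\mathbb R^d$. The construction also dominates the constant-memory bound of Ryu and Bhatt, whose error we show does not vanish as its order grows.

## I. Introduction

Let $(Y_t)_{t\ge1}$ be a $[0,1]$-valued process with $\mathsf E[Y_t\mid Y^{t-1}]=\mu\in(0,1)$. A confidence sequence at level $1-\delta$ is a sequence of sets that, with probability at least $1-\delta$, contain $\mu$ at all times. One constructs such sets by gambling against each candidate mean $m$ and discarding $m$ when the wealth reaches $1/\delta$ [1]. Cover's universal portfolio (UP) [2], [3] gives particularly tight intervals [4], but its standard implementation needs time and memory linear in $t$ at round $t$.

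Ryu and Bhatt [5] proposed a substitute, LBUP($n$), which stores the first $2n$ power sums of the data. Their main result [5, Theorem 18 and Corollary 19] states that it bounds the UP wealth from below and therefore gives valid intervals. Its closeness to UP is supported by experiments. We ask whether bounded memory can guarantee closeness on every sequence, and how the best guarantee depends on the memory. We prove the following.

1. We define the *quadrature universal portfolio* (QUP), which runs UP on a few weighted points. With power sums, it dominates LBUP($n$) at the cost of one more sum. Moreover, $O(\log(T/\delta))$ power sums reproduce UP up to time $T$ with a polynomially small change of level.
2. With $d$ sums of suitable rational functions, QUP has relative error $e^{-\pi\sqrt d+O(\log d)}$. This holds for every Beta prior, uniformly in the data, the time and $\delta\le1/4$.
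3. No streaming algorithm with a continuous $d$-dimensional state has a better rate. Relative accuracy $\varepsilon$ thus takes $(1+o(1))\pi^{-2}\log^2(1/\varepsilon)$ stored numbers.

Section II fixes the setting. Section III introduces QUP, and Section IV proves the main result, Theorem 6. Section V discusses related work and Section VI concludes. Technical lemmas and one deferred proof are in the appendices.

## II. Preliminaries

### A. Wealth and Confidence Intervals

Fix the prior $\Pi=\mathrm{Beta}(\alpha,\beta)$ with $\alpha,\beta>0$, and put $a_*=\max\{\alpha,\beta,1\}$. The constants $C,c>0$, and those implicit in $\lesssim$, depend at most on $\alpha,\beta$. We often use that an interval of length $h$ has prior mass at least $ch^{a_*}$.

Let $\nu$ be a measure on $[0,1]$ with mass $t$ and mean $\hat\mu$. For $b,m\in(0,1)$, define
$$
W_\nu(b,m)=\exp\int\log\Big(b\frac ym+(1-b)\frac{1-y}{1-m}\Big)\nu(dy),\qquad H_\nu(m)=\int W_\nu(b,m)\,\Pi(db).
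$$
For $\nu=\sum_{i\le t}\delta_{y_i}$ we omit the subscript. Then $W$ is the wealth of the constant bettor $b$, and $H$ is the wealth of UP.

The argument of the logarithm equals $1+\lambda(y-m)$, where
$$
\lambda=\frac{b-m}{m(1-m)}\in\Big(-\frac1{1-m},\frac1m\Big).
$$
When $m$ is fixed, we write $W(\lambda)$ and regard $\Pi$ as the law of $\lambda$. We set $M(m)=\sup_\lambda\log W(\lambda)\ge0$. Three elementary facts will be used.

**(F1)** The function $\log W_\nu(\lambda)$ is concave and vanishes at $0$. By Jensen's inequality,
$$W_\nu(\lambda)\le(1+\lambda(\hat\mu-m))^t\le e^{t\lambda(\hat\mu-m)}.$$
In particular, $H_\nu(\hat\mu)\le1$.

**(F2)** The function $\log H_\nu$ is convex in $m$ and also in $\log m$. Indeed, $1/m$ and $1/(1-m)$ are log-convex in either variable. Sums, positive powers, products and mixtures preserve log-convexity.

**(F3)** Let $P_\nu(x)=\exp\int\log(1-y+xy)\,\nu(dy)$. The substitution $x=\frac{b(1-m)}{(1-b)m}$ gives $\lambda=\frac{x-1}{1+m(x-1)}$ and
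$$
H_\nu(m)=\frac{m^\alpha(1-m)^\beta}{\mathrm B(\alpha,\beta)}\int_0^\infty\frac{P_\nu(x)\,x^{\alpha-1}}{(1+m(x-1))^{t+\alpha+\beta}}\,dx. \tag{1}
$$

By *reflection* we mean replacing $(y,m,b,\lambda,\alpha,\beta)$ by $(1-y,1-m,1-b,-\lambda,\beta,\alpha)$. This leaves the wealth unchanged.

The UP interval is $I_t(\delta)=\{m:H(m)<1/\delta\}=(\ell,u)$, and its width is $w=u-\ell$. The wealth at $m=\mu$ is a nonnegative martingale starting from $1$. By Ville's inequality, $(I_t(\delta))_t$ is therefore a confidence sequence. As in [5, Corollary 19], we compare intervals before taking running intersections.

### B. Streaming Algorithms

A *streaming algorithm with memory $d$* keeps a state $X_t=F_t(X_{t-1},y_t)\in\mathbb R^d$, where $X_0$ is fixed and each $F_t$ is continuous. It outputs endpoints $\hat\ell,\hat u$ that are arbitrary functions of $(t,X_t)$. Continuity prevents it from packing many numbers into the digits of one. Its *relative error* is
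$$
\sup_{t\ge1}\ \sup_{y^t\in[0,1]^t}\frac{\max\{|\hat\ell-\ell|,\ |\hat u-u|\}}{w}.
$$
Let $e_d$ be the infimum of this error over all such algorithms, for the given $\alpha,\beta,\delta$.

## III. A Quadrature Portfolio

### A. Motivation

Let $z=\lambda(y-m)$, and let $z_0\in(-1,0)$ be its minimum over $y\in[0,1]$, for $\lambda\ne0$. Let $L_k$ be the Taylor polynomial of $\log(1+z)$ of degree $k$. LBUP($n$) replaces $\log(1+z)$ by the minorant [5, Lemma 16]
$$
f_n=L_{2n-1}(z)+(z/z_0)^{2n}\big(\log(1+z_0)-L_{2n-1}(z_0)\big).
$$
It was conjectured in [5] that $f_n$ increases with $n$. This is false.

**Proposition 1.** *We have $f_n<\log2$ for all $n$, and $f_n\to-\infty$ whenever $z>1$.*

*Proof.* Since $\log(1+z_0)-L_{2n-1}(z_0)\le-z_0^{2n}/(2n)$, we have $f_n\le L_{2n}(z)$. The derivative of $L_{2n}$ is $(1-z^{2n})/(1+z)$. Hence $L_{2n}(z)\le L_{2n}(1)<\log 2$, and $L_{2n}(z)\to-\infty$ for $z>1$. ∎

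For example, take the uniform prior, $\delta=0.05$ and four observations equal to $0$. UP gives $(0,1-10^{-1/2})$. The LBUP wealth is at most $16$, so LBUP($n$) gives $(0,1)$ for every $n$. To avoid this loss, we let the data determine where the lower bound is tight.

### B. Compressing the Data

A *design* is a pair $(q,n)$, where $q$ is a real polynomial of degree at most $n$ with no zero in $[0,1]$ and with $q(1-y)=q(y)$. We store the $d=2n+2$ sums
$$
S_k=\sum_{i\le t}\frac{y_i^k}{q(y_i)^2},\qquad 0\le k\le 2n+1.
$$
They determine the integral under $\nu$ of every function in $\mathcal V=\{p/q^2:\deg p\le2n+1\}$. This space contains $1$ and $y$.

**Lemma 2.** *From $(S_k)$ one can construct a positive measure $\hat\nu$ that agrees with $\nu$ on $\mathcal V$ and is supported on $\{0,1\}$ and at most $n$ interior points.*

*Proof.* This is the classical Gauss–Lobatto rule [6] for the measure $\nu/q^2$, whose moments are the $S_k$. Its interior nodes are the zeros of the $n$th orthogonal polynomial of $y(1-y)\nu/q^2$. Its weights are positive, and it is exact in degree $2n+1$. Multiply the weights by $q^2$. If $\nu$ has at most $n$ interior support points, the construction returns $\nu$ itself. ∎

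QUP is UP run on $\hat\nu$. Write
$$\hat W=W_{\hat\nu},\qquad \hat H=H_{\hat\nu},\qquad \hat I_t(\delta)=\{\hat H<1/\delta\}=(\hat\ell,\hat u),\qquad \mathcal E=\log W-\log\hat W.$$
If $\hat\mu\in\{0,1\}$, then $\hat\nu=\nu$ and there is no error. We exclude this case below.

For $\sigma>0$ with $q(-\sigma)\ne0$, call $r=p/q$ *admissible* if $\deg p\le n$ and $p(-\sigma)\ne0$. For such $r$, put
$$
\kappa_r(y,\sigma)=\frac{y(1-y)}{\sigma(1+\sigma)(y+\sigma)}\cdot\frac{r(y)^2}{r(-\sigma)^2}\ge0 .
$$

**Lemma 3.** *Let $\lambda>0$ and $s=1/\lambda-m$. Then*
$$
\mathcal E(\lambda)=\int_s^\infty\min_{r\text{ admissible}}\int\kappa_r(y,\sigma)\,\nu(dy)\,d\sigma. \tag{2}
$$

*Proof.* We have $1+\lambda(y-m)=\lambda(y+s)$, and the two measures have equal mass. Therefore $\mathcal E=\int_s^\infty G(\sigma)\,d\sigma$, where $G(\sigma)=\int(y+\sigma)^{-1}d(\hat\nu-\nu)$.

Over the denominator $(y+\sigma)q^2$, the function $(y+\sigma)^{-1}+\kappa_r$ has a numerator of degree at most $2n+2$ that vanishes at $-\sigma$. So this function lies in $\mathcal V$, and
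$$G(\sigma)=\int\kappa_r\,d\nu-\int\kappa_r\,d\hat\nu\le\int\kappa_r\,d\nu.$$
Equality holds when the zeros of $p$ are the interior nodes of $\hat\nu$. ∎

**Theorem 4.** *For every design, the following hold.*

*(a) We have $\hat W\le W$. Thus $\hat I_t(\delta)$ is an interval containing $I_t(\delta)$, and these intervals form a confidence sequence.*

*(b) $\hat W(b,m)$ is the minimum of $W_{\nu'}(b,m)$ over all positive measures $\nu'$ that agree with $\nu$ on $\mathcal V$.*

*(c) If $f\in\mathcal V$ and $f(y)\le\log(1+\lambda(y-m))$ on $[0,1]$, then $\sum_if(y_i)\le\log\hat W(\lambda)$. In particular, QUP with design $(1,n)$ has at least the wealth of LBUP($n$) under the same prior.*

*Proof.* Lemma 3 and reflection give $\mathcal E\ge0$, and (F2) gives the interval property. The proof of Lemma 3 applies to any $\nu'$ that agrees with $\hat\nu$ on $\mathcal V$, which gives (b). For (c), use $\int f\,d\nu=\int f\,d\hat\nu$ and note that $f_n$ has degree $2n$ in $y$. ∎

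By (b), the bound for $q=1$ increases with $n$. The case $n=0$ is the two-horse-race bound of [5]. Unlike LBUP, the bound also converges to the UP wealth.

**Theorem 5.** *For the design $(1,n)$ and any prior $\Pi$, possibly depending on $m$,*
$$
0\le H(m)-\hat H(m)\le Ce^{2M(m)-cn}\Big(1+\int\log\frac1{b(1-b)}\,\Pi(db)\Big),
$$
*with absolute constants. For a Beta prior, let $\varepsilon\in(0,1)$, $T\ge2$ and $n\ge C\log\frac T{\delta\varepsilon}$. Then for all $t\le T$ and all data,*
$$I_t(\delta)\subseteq\hat I_t(\delta)\subseteq I_t\big(\delta/(1+\varepsilon)\big).$$

The proof is in Appendix B.

### C. Implementation and Complexity

Updating the sums takes $O(d)$ arithmetic operations. Recovering $\hat\nu$ takes linear algebra of order $O(d)$, including one symmetric eigenvalue problem. Then $\hat H(m)$ is a one-dimensional integral whose integrand has $O(d)$ factors, and by (F2) the endpoints can be found by bisection. As in [5], we assume exact arithmetic and treat scalar integration and root finding as numerical primitives. The stored sums depend on neither the prior nor $\delta$.

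## IV. The Optimal Memory–Accuracy Trade-off

We now remove the horizon.

**Theorem 6.** *For all $\alpha,\beta>0$, all $\delta\in(0,1/4]$ and all $d\ge d_0(\alpha,\beta)$,*
$$
c\,d^{-4}e^{-\pi\sqrt d}\ \le\ e_d\ \le\ d^{\,C}e^{-\pi\sqrt d}.
$$
*The upper bound is attained by QUP with the design (4) below. QUP with power sums alone has relative error $O(d^{-2}\log^3d)$.*

### A. Designs of High Resolution

A design has *resolution* $\varepsilon$ if, for every $\sigma>0$ with $q(-\sigma)\ne0$, there is $g=p/q$ with $\deg p\le n-1$ and $g(-\sigma)\neq0$ such that
$$
y\Big(1+\frac y{\sigma'}\Big)g(y)^2\le2\varepsilon\,g(-\sigma)^2\quad\text{on }[0,1],\qquad\text{where }\sigma'=\max\{\sigma,\varepsilon\}. \tag{3}
$$

For large $N$, let $\varepsilon_0=Ne^{-2\pi\sqrt N}$, $p_j=\varepsilon_0e^{2\pi\sqrt j}$ and $J=\lceil\log_2(1/\varepsilon_0)\rceil$. Define
$$
q_0(y)=\prod_{j=1}^N(y+p_j)\prod_{k=0}^J(y+2^{-k}),\qquad q(y)=q_0(y)q_0(1-y),\qquad n=\deg q+J+1. \tag{4}
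$$
This design stores $4N+O(\sqrt N)$ numbers.

**Lemma 7.** *The design $(1,n)$ has resolution $n^{-2}$. The design (4) has resolution $N^Ce^{-2\pi\sqrt N}$.*

*Proof.* For the first claim, take $g(y)=(1-T_n(1-2y))/(2n^2y)$, where $T_n$ is the Chebyshev polynomial. On $[0,1]$ we have $0\le g\le\min\{1,1/(n^2y)\}$. Also $g(-\sigma)\ge1$, since $T_n$ is convex on $[1,\infty)$ and $T_n'(1)=n^2$. This gives (3).

For the second claim, let $B(y)=\prod_j\frac{y-p_j}{y+p_j}$. By Lemma 10, $B(y)^4\le\min\{1,\varepsilon/y\}$ on $(0,1]$, where $\varepsilon=N^C\varepsilon_0$.

If $\sigma\le1$, choose $0\le k\le J$ with $\sigma'\le2^{-k}\le2\sigma'$, and take $g(y)=B(y)/(y+2^{-k})$. Since $B(-\sigma)=1/B(\sigma)$,
$$
y\Big(1+\frac y{\sigma'}\Big)\frac{g(y)^2}{g(-\sigma)^2}\le y\Big(1+\frac y{\sigma'}\Big)\frac{\varepsilon}{\sqrt{y\sigma'}}\cdot\frac{4\sigma'^2}{(y+\sigma')^2}=\frac{4\varepsilon\sqrt{y\sigma'}}{y+\sigma'}\le2\varepsilon .
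$$
If $\sigma>1$, take $g(y)=(y-\frac12)^J$. The same expression is then at most $2\cdot9^{-J}\le2\varepsilon$. ∎

Resolution controls the loss of wealth through a variance-like quantity,
$$
A(\lambda)=\sum_{i\le t}\chi\big(\lambda(y_i-m)\big),\qquad\chi(z)=\frac{z^2}{(1+z)(2+z)}.
$$

**Lemma 8.** *If the design has resolution $\varepsilon$, then for $0<\lambda\le1/\varepsilon$ with $\lambda m<1$,*
$$
\mathcal E(\lambda)\le4\varepsilon\lambda\Big(1+\log\frac1{1-\lambda m}\Big)A(\lambda).
$$

*Proof.* For $\sigma\ge s$ we have $m+\sigma\ge\sigma'$, and hence $y+m+2\sigma\le2(m+\sigma)(1+y/\sigma')$. Take $r(y)=(y-m)g(y)$. By (3),
$$
\kappa_r(y,\sigma)\le\frac{4\varepsilon}{\sigma(m+\sigma)}\cdot\frac{(y-m)^2}{(y+\sigma)(y+m+2\sigma)}.
$$
The last fraction decreases in $\sigma$, and it equals $\chi(\lambda(y-m))$ at $\sigma=s$. Insert this bound in (2) and use
$$
\int_s^\infty\frac{d\sigma}{\sigma(m+\sigma)}=\frac1m\log\frac1{1-\lambda m}\le\lambda\Big(1+\log\frac1{1-\lambda m}\Big).\qquad∎
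$$

### B. From Wealth to Width

The loss in Lemma 8 need not stay bounded as $t$ grows. We show that moving $m$ by a small fraction of the width recovers it.

**Theorem 9.** *Suppose that the design has resolution $\varepsilon\le\varepsilon_1(\alpha,\beta)$ and that $\delta\le1/4$. Then, for all $t$ and all data,*
$$
0\le\ell-\hat\ell\lesssim\varepsilon\log^3(1/\varepsilon)\,w,\qquad0\le\hat u-u\lesssim\varepsilon\log^3(1/\varepsilon)\,w.
$$

Together with Lemma 7, this proves both upper bounds in Theorem 6. For the first, take the largest $N$ for which (4) stores at most $d$ numbers, so that $2\sqrt N=\sqrt d-O(1)$.

*Proof.* By reflection, it suffices to treat $\ell$. Put
$$
\Lambda=\log\frac1\varepsilon,\quad\Delta=\hat\mu-\ell,\quad\eta=\varepsilon^{1+1/\min\{\alpha,\beta\}},\quad K=C_1\Lambda tw,\quad\theta=C_2\varepsilon\Lambda^2w.
$$
We choose $C_1$ large, then $C_2$ large, then $\varepsilon_1$ small.

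We must show $\ell-\hat\ell\lesssim\Lambda\theta$, so we may assume $\ell\ge\Lambda\theta\ge\varepsilon w$. Then $H(\ell)=1/\delta$. By Lemma 13, $tw\ge c$, and $K$ exceeds any prescribed constant multiple of $\Lambda+M+\log(1/\ell)$, where $M=M(\ell)$. All bets $\lambda$ below refer to $m=\ell$.

*Step 1: shifting the mean.* Let $t'=t+\alpha+\beta$. Replacing $\ell$ by $\ell-\theta$ at fixed $x$ multiplies $1+\ell(x-1)$ by $1-\theta\lambda$. Hence (1) gives
$$
\hat H(\ell-\theta)\ge(1-\theta/\ell)^\alpha(\hat H_++\hat H_-),\qquad\hat H_\pm=\int_{\pm\lambda>0}\hat We^{t'\theta\lambda}\,d\Pi. \tag{5}
$$
We compare $\hat H_\pm$ with $H_\pm=\int_{\pm\lambda>0}W\,d\Pi$. Note that $H_++H_-=1/\delta$, and $H_-\le1$ by (F1).

*Step 2: removing the largest bets.* Let $\lambda_+=\min\{(1-\eta)/\ell,\,1/\varepsilon\}$ and $\omega=4\varepsilon K$. Set
$$Z=\int_0^{\lambda_+}We^{\omega\lambda}\,d\Pi,\qquad R=(\lambda_+,1/\ell),\qquad R'=[(1-\varepsilon)\lambda_+,\lambda_+].$$
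We claim that $\int_RW\,d\Pi\lesssim\varepsilon Z$. By (F1), for $\lambda\in R$ and $\lambda'\in R'$,
$$
\log W(\lambda)\le\log W(\lambda')+(1-\lambda'/\lambda)M. \tag{6}
$$

Suppose first that $\lambda_+=(1-\eta)/\ell$. Then $(1-\lambda'/\lambda)M\le2\varepsilon M\le\omega\lambda'$. On $R$ we have $1-b<\eta(1-\ell)$, while $R'$ contains all bets with $(1-b)/(1-\ell)\in[\varepsilon/2,\varepsilon]$. Thus $\Pi(R)/\Pi(R')\lesssim(\eta/\varepsilon)^\beta\le\varepsilon$.

Otherwise $\lambda_+=1/\varepsilon$, and $R'$ has length $\ell(1-\ell)\ge\ell/2$ in the variable $b$. Hence $\Pi(R')\ge c\ell^{a_*}$, and
$$\omega\lambda'\ge2K\ge M+\log\frac1{\varepsilon\Pi(R')}.$$

In both cases, exponentiating (6) and integrating over $R\times R'$ proves the claim. Therefore $H_+\le(1+C\varepsilon)Z$.

*Step 3: positive bets.* Let $\mathbb E$ denote expectation under $Z^{-1}We^{\omega\lambda}d\Pi$ on $(0,\lambda_+]$. Lemmas 8 and 12 give
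$$\mathbb E\,\mathcal E\lesssim\varepsilon\Lambda\,\mathbb E[\lambda A]\lesssim\varepsilon\Lambda K\,\mathbb E\lambda.$$
Since $t\theta=(C_2/C_1)\varepsilon\Lambda K$, Jensen's inequality yields
$$
\hat H_+\ge Z\exp\mathbb E\big[(t'\theta-\omega)\lambda-\mathcal E\big]\ge Z\ge(1-C\varepsilon)H_+. \tag{7}
$$

*Step 4: negative bets.* Here $W\le e^{-t\Delta|\lambda|}$, so $|\lambda|W\le1/(t\Delta)$.

Bets with $|\lambda|>(1-\eta)/(1-\ell)$ have $b<\eta\ell$, and they contribute $O(\eta^\alpha)=O(\varepsilon)$ to $H_-$. Bets with $|\lambda|>1/\varepsilon$ contribute at most $\varepsilon/(t\Delta)$. Both amounts are $O(\theta/\Delta)$, since $w\ge\Delta$ and $tw\ge c$.

On the remaining bets, use $\hat We^{t'\theta\lambda}\ge W(1-\mathcal E-t'\theta|\lambda|)$. The reflected forms of Lemma 8 and of Lemma 12, the latter with $\omega=0$, bound the loss on these bets by
$$
(C\varepsilon\Lambda K+t'\theta)\int_{\lambda<0}|\lambda|W\,d\Pi\lesssim\theta/\Delta.
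$$
Since also $H_-\le1$, we obtain
$$
\hat H_-\ge H_--\min\{1,C\theta/\Delta\}. \tag{8}
$$

*Step 5: reaching the threshold.* Let $m'=\ell-\theta$. Combine (5), (7) and (8) with $\delta\le1/4$ and $\theta/\ell\le1/\Lambda$. This gives $\hat H(m')\ge e^{-\gamma}/\delta$, where
$$
0\le\gamma\le\log2,\qquad\gamma\lesssim\theta/\ell+\min\{1,\theta/\Delta\}.
$$
Let $v=\log(\hat\mu/m')$. By convexity in $\log m$ and $\hat H(\hat\mu)\le1$,
$$
\log\hat H(m'e^{-2\gamma v})\ge(1+2\gamma)\Big(\log\frac1\delta-\gamma\Big)\ge\log\frac1\delta.
$$
Hence $\hat\ell\ge m'-2\gamma m'v$. Finally, $m'v\le\Delta+\theta$, and also $m'v\lesssim\ell\Lambda$ because $\hat\mu/m'\le2(1+1/\varepsilon)$. So $\gamma m'v\lesssim\Lambda\theta$, as required. ∎

### C. The Converse

We find two prefixes that lead to the same state. We then append a run of equal observations that makes their UP intervals differ.

*Proof of the lower bound in Theorem 6.* Let $N=\lceil(d+1)/2\rceil$, $D=2N$ and $\Gamma=\pi\sqrt{2N}+1$. Let $v_1,\dots,v_D$ be the numbers $\pm(\Gamma-\pi\sqrt{2j})$ for $1\le j\le N$, and put $x_j=e^{v_j}$. The $v_j$ satisfy $1\le|v_j|\le\Gamma$ and are at least $2/\sqrt N$ apart. By Lemma 11,
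$$
b_j:=\prod_{i\ne j}\frac{|x_j-x_i|}{x_j+x_i}\ge ce^{-(\Gamma-|v_j|)/2}. \tag{9}
$$

*Step 1: a sphere of prefixes.* For $\xi\in\mathbb R^D$ with $\|\xi\|_\infty=1$, set $\tau=1/(20N^{3/2})$ and
$$
R_\xi(x)=\sum_j\xi_j\Big(\frac{x_j}{1+x_j}-\frac{x_j}{x+x_j}\Big),\qquad P_\xi(x)=(1+\tau R_\xi(x))\prod_j\frac{x+x_j}{1+x_j}.
$$
Let $h=1/(2\sqrt N)$. For $x>0$, and at each point $-x_je^{\pm h}$, we have $|\tau R_\xi|\le\tau D(1+2/h)\le1/2$.

Thus the polynomial $P_\xi$, of degree at most $D$, changes sign on each of the disjoint intervals $(-x_je^h,-x_je^{-h})$. Its roots are therefore simple, negative and continuous in $\xi$. Since $P_\xi(1)=1$,
$$
P_\xi(x)=\prod_{j=1}^D\big(1-y_j(\xi)+x\,y_j(\xi)\big)
$$
with continuous functions $y_j(\xi)\in(0,1)$.

Feed the algorithm $k$ copies of the block $(y_j(\xi))_{j\le D}$. Its state is a continuous map from a $(D-1)$-sphere to $\mathbb R^d$, and $D-1\ge d$. By the Borsuk–Ulam theorem, some pair $\pm\xi^{(k)}$ gives the same state. Pass to a subsequence along which $\xi^{(k)}\to\xi$.

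*Step 2: separating the two polynomials.* Let $B(x)=\prod_i\frac{x-x_i}{x+x_i}$ and
$$
Q(x)=\frac{R_\xi(x)}{x-1}=\sum_j\frac{\xi_jx_j}{(1+x_j)(x+x_j)}.
$$
Partial fractions give
$$
\frac{Q(x)}{B(x)}=\sum_i\frac{Q(x_i)}{B'(x_i)(x-x_i)}.
$$
Here $|B'(x_i)|=b_i/(2x_i)$, and the residue of $B$ at $-x_j$ has modulus $2x_j/b_j$. Letting $x\to-x_j$, we obtain
$$
|\xi_j|\le\sum_i\frac{4(1+x_j)x_i\,|R_\xi(x_i)|}{|x_i-1|(x_i+x_j)\,b_ib_j}.
$$
Now $|x_i-1|\ge(1+x_i)/3$, and
$$
\frac{(1+x_j)x_i}{(1+x_i)(x_i+x_j)}=\frac{\cosh(v_j/2)}{2\cosh(v_i/2)\cosh((v_i-v_j)/2)}\le e^{(|v_j|-|v_i|)/2}.
$$
Choose $j$ with $|\xi_j|=1$ and use (9). Some $i$ then satisfies $e^{-|v_i|}|R_\xi(x_i)|\ge ce^{-\Gamma}/N$.

Reflection replaces $P_\xi(x)$ by $x^DP_\xi(1/x)$. We may therefore assume $x_*:=x_i>1$. In the other case the argument below uses $1/x_i$, appends ones in place of zeros, and separates the upper endpoints.

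Put $U_\pm=\log P_{\pm\xi}$, choosing the sign of $\xi$ so that $R_\xi(x_*)>0$. Then $U_+(x_*)-U_-(x_*)\ge2\tau R_\xi(x_*)$, so
$$
\frac{U_+(x_*)-U_-(x_*)}{x_*-1}\ge\zeta:=cN^{-5/2}e^{-\Gamma}. \tag{10}
$$

*Step 3: choosing the continuation.* Let $a_0=U_-'(x_*)$ and $L=U_-(x_*)-a_0(x_*-1)$. Strict concavity and $U_-(1)=0$ give $0<L\le D\Gamma$. Append zeros to both prefixes until the length is $t=\lceil e^{kL/\alpha}\rceil$. The algorithm gives the same output on the two resulting sequences.

Denote their UP wealths by $H^\pm$. We claim that, for each fixed $a>0$,
$$
\frac1k\log H^\pm(ka/t)\to\Phi_\pm(a)-L,\qquad\Phi_\pm(a)=\max_{x\ge0}\{U_\pm(x)-a(x-1)\}. \tag{11}
$$
Apply (1) with $m=ka/t$. The prefactor contributes $-L$. On bounded sets of $x$, the logarithm of the integrand without the weight $x^{\alpha-1}$, divided by $k$, converges uniformly to $U_\pm(x)-a(x-1)$.

For $x\ge1$ and $t\ge2Dk$, the integrand is at most
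$$
x^{\alpha-1}\Big[\frac{x}{(1+a(x-1)/(2D))^2}\Big]^{kD}.
$$
So the integral beyond a sufficiently large constant is at most $1$ for large $k$. Since $\Phi_\pm\ge0$, Laplace's principle proves (11).

*Step 4: comparing the intervals.* We have $\Phi_-(a_0)=L$, with maximizer $x_*>1$. Hence $\Phi_-(a_1)<L$ for some $a_1\in(a_0,a_0+\zeta/3)$. By (11), $\ell_-\le ka_1/t$ for large $k$.

For $a_2=a_0+2\zeta/3$, inequality (10) gives $U_+(x_*)-a_2(x_*-1)>L$. Thus $\Phi_+(a_2)>L$. By concavity, also $a_2<U_+'(1)=\lim t\hat\mu_+/k$. Hence $\ell_+\ge ka_2/t$ for large $k$.

For $a_3=2(L+D)$, testing $x=1/2$ gives $\Phi_\pm(a_3)>L$. Since $a_3>t\hat\mu_\pm/k$, both widths are at most $ka_3/t$ for large $k$.

The lower endpoints differ by at least $k\zeta/(3t)$. On one of the two sequences, the relative error is therefore at least
$$
\frac{\zeta}{6a_3}\ge cN^{-4}e^{-\Gamma}\ge c\,d^{-4}e^{-\pi\sqrt d}.\qquad∎
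$$

## V. Related Work

Waudby-Smith and Ramdas [1] developed betting confidence sequences for bounded means, and Orabona and Jun [4] connected them with UP. The constant-memory algorithm PRECiSE-A-CO96 of [4] is a fixed relaxation with no accuracy parameter. LBUP [5], the closest work, introduced higher moments and observed the convexity in $m$ used here. Later work treats bounded vectors [7] and nonnegative variables [8]. Orabona [9] studies optimal priors and evaluates mixtures exactly in nearly linear time using the FFT. To our knowledge, no earlier bounded-memory method is known to approximate the UP interval to arbitrary relative accuracy, and no memory lower bound was known.

| Method | Stored numbers | Accuracy relative to UP |
|---|---|---|
| UP | $O(t)$ | exact |
| LBUP($n$) [5] | $2n$ | error does not vanish as $n\to\infty$ |
| QUP, power sums | $d$ | $O(d^{-2}\log^3d)$ |
| QUP, design (4) | $d$ | $e^{-\pi\sqrt d+O(\log d)}$, the optimal rate |

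Several of our tools are classical. The extremal property in Theorem 4 belongs to the Markov–Krein theory of moments [10]. Honda and Takemura [11] used that theory to bound the optimal betting rate from empirical moments in a bandit algorithm, which anticipates our compression step for $q=1$. Rational Gauss-type bounds appear in [12]. Nodes of the form $e^{c\sqrt j}$ are due to Ganelius [13], following Newman [14], and Lemmas 10 and 11 are versions of their product estimates. The use of Borsuk–Ulam against continuous encodings follows [15]. The new parts are the uniform transfer from quadrature error to interval width and the matching converse.

## VI. Concluding Remarks

Bounded memory suffices to reproduce the UP confidence sequence to any fixed relative accuracy, and Theorem 6 determines the best accuracy up to a power of $d$. That power remains open. The converse concerns algorithms that reproduce UP, so it does not limit confidence sequences built on other principles. It also uses very long sequences, which Theorem 5 shows to be necessary when $\delta$ is fixed. We have not run experiments or analyzed rounding errors. A practical implementation should use a better-conditioned basis of $\mathcal V$ than the one displayed here.

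## Appendix A. Technical Lemmas

### A. Products over Ganelius Nodes

Let $\psi(v)=\log\coth(|v|/2)$, so that $|x-p|/(x+p)=e^{-\psi(\log x-\log p)}$ for $x,p>0$. The function $\psi$ is even, decreases on $(0,\infty)$ and decays exponentially. It satisfies $\psi(v)\le\log(1+2/|v|)$ and $\int_{\mathbb R}\psi=\pi^2/2$.

**Lemma 10.** *For the nodes in (4) and $0<y\le1$, we have*
$$\prod_j\Big|\frac{y-p_j}{y+p_j}\Big|^4\le\min\{1,\,N^C\varepsilon_0/y\}.$$

*Proof.* Each factor is at most $1$, so we may assume $y=\varepsilon_0e^v$ with $0\le v\le2\pi\sqrt N-\log N$. The function $G(s)=\psi(2\pi\sqrt s-v)$ increases up to $s_*=(v/2\pi)^2<N$ and decreases afterwards. Hence
$$
\sum_{j=1}^NG(j)\ge\int_0^NG-\int_{\lfloor s_*\rfloor}^{\lfloor s_*\rfloor+1}G.
$$
The second integral is $O(\log N)$, because $|2\pi\sqrt s-v|\ge\pi|s-s_*|/\sqrt N$ on its range. The first equals
$$
\frac1{2\pi^2}\int_0^{2\pi\sqrt N}v'\psi(v'-v)\,dv'\ge\frac v4-O(1).
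$$
Indeed, the same expression over $\mathbb R$ equals $v/4$. Its part over $v'<0$ is negative, and its part over $v'>2\pi\sqrt N$ is $O(N^{-1/2})$. Exponentiating gives the claim. ∎

**Lemma 11.** *Inequality (9) holds for $N\ge5$.*

*Proof.* By symmetry, assume $v_j>0$. Parametrize the nodes as $\pm(\Gamma-\pi\sqrt{2s})$ with integer $s$. Over the positive nodes other than $v_j$, monotonicity on each side of $v_j$ bounds $\sum\psi(v_i-v_j)$ by the corresponding integral over $s\in[1,N]$. Over the negative nodes, the sum is bounded by the integral over $s\in[1,N+1]$. Changing variables,
$$
-\log b_j\le\frac1{\pi^2}\int(\Gamma-|v|)_+\,\psi(v-v_j)\,dv\le\frac{\Gamma-v_j}2+\frac1{\pi^2}\int|v|\psi(v)\,dv.\qquad∎
$$

### B. Two Properties of the Universal Portfolio

**Lemma 12.** *Fix $m,\eta\in(0,1)$ and $0<\lambda_+\le(1-\eta)/m$. Let $K\ge\max\{4,\log(1/\eta),M(m)\}$ and $0\le\omega\lambda_+\le4K$. Then $F(\lambda)=\lambda W(\lambda)e^{\omega\lambda}$ satisfies*
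$$
\int_0^{\lambda_+}AF\,d\Pi\lesssim K\int_0^{\lambda_+}F\,d\Pi.
$$

*Proof.* Let $\tau\in[1/K,2/K]$, and write $\phi(a)=e^a-1-a$. For $1+z=e^v\ge\eta$,
$$
\frac{1+(1-\tau)z}{(1+z)^{1-\tau}}=\tau e^{-(1-\tau)v}+(1-\tau)e^{\tau v}\ge1+\tau\phi(-(1-\tau)v)\ge1+c\tau\chi(z).
$$
To check the last step, consider three ranges.

- For $|v|\le1$, both $\phi(-(1-\tau)v)$ and $\chi(z)$ are of order $v^2$.
- For $v\ge1$, the former is bounded below and $\chi\le1$.
- For $v\le-1$, use $\chi\le e^{|v|}$ and $\tau|v|\le2$.

Multiplying over the observations gives $W((1-\tau)\lambda)\ge W(\lambda)^{1-\tau}(1+c\tau A(\lambda))$. Since $\tau M(m)\le2$ and $\tau\omega\lambda\le8$, it follows that
$$
A(\lambda)F(\lambda)\lesssim KF((1-\tau)\lambda).
$$

The prior density of $\lambda$ is $f(\lambda)\propto(1+\lambda(1-m))^{\alpha-1}(1-\lambda m)^{\beta-1}$, extended by zero beyond $1/m$. Average the last display over $\tau$, integrate against $f$, and substitute $\lambda'=(1-\tau)\lambda$. It remains to show that
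$$
K\int_{1/K}^{2/K}f\Big(\frac{\lambda'}{1-\tau}\Big)\frac{d\tau}{1-\tau}\lesssim f(\lambda').
$$
The first factor of $f$ changes by a bounded ratio. For the second, put $\rho=1-\lambda'm$ and $h=\lambda'm/K$. The substitution $s=\lambda'm\tau/(1-\tau)$ bounds its contribution by
$$
\frac1h\int_0^{\min\{4h,\rho\}}(\rho-s)^{\beta-1}\,ds\lesssim\rho^{\beta-1}.
$$
The last inequality follows by considering $\rho\ge8h$ and $\rho<8h$ separately. ∎

**Lemma 13.** *Let $\delta\le1/4$, $\varepsilon\le1/4$ and $\ell\ge\varepsilon w$. Then $tw\ge c$ and*
$$M(\ell)+\log(1/\ell)\lesssim tw\log(1/\varepsilon).$$

*Proof.* Write $M=M(\ell)$. By (F1), $\log4\le M\le t\log(1+w/\ell)$. If $\ell\ge1/4$, this gives $\log(1/\ell)\le M\le4tw$. If $w\ge1/4$, it gives $M\le t\log(1+1/\varepsilon)$, while $\ell\ge\varepsilon/4$. The claims follow in both cases.

Otherwise $u<1/2$ and $H(u)=1/\delta$. At $m=u$, (F1) gives $W\le1$ for $b\ge u$ and $W\le e^{2tw}$ for $b<u$. Therefore
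$$
1/\delta-1\le\min\{1,Cu^\alpha\}\,e^{2tw}.
$$
It follows that $tw\ge c$ and $\log(1/\delta)+\log(1/u)\lesssim tw$. Since $u\le\ell(1+1/\varepsilon)$, we get the bound on $\log(1/\ell)$.

Let $\lambda^*\in(0,1/\ell]$ attain $M$. If $\lambda^*\le1$, then $M\le tw$ by (F1). If $\lambda^*>1$, then $\log W\ge M/2$ on $[\lambda^*/2,\lambda^*]$, which has length at least $\ell/4$ in the variable $b$. Hence $1/\delta\ge c\ell^{a_*}e^{M/2}$, which gives the bound on $M$. ∎

## Appendix B. Proof of Theorem 5

Fix $m$, write $M=M(m)$, and by reflection consider $\lambda>0$. Let $z_i=\lambda(y_i-m)$ and
$$
\Psi=\sum_i\log\frac{(1+z_i/2)^2}{1+z_i}=2\log W(\lambda/2)-\log W(\lambda)\le2M-\log W(\lambda).
$$
Every summand is nonnegative. With $O=\{i:|z_i|>1/4\}$, termwise comparison gives
$$
|O|+\sum_{i\notin O}z_i^2+\sum_{i\in O}\log\Big(1+\frac5{4(1+z_i)}\Big)\le C\Psi.
$$

Let $c_0$ be a small absolute constant. If $\Psi>c_0n$, then $W-\hat W\le W\le e^{2M-c_0n}$.

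Otherwise $|O|\le n/2$, and we use (2) with
$$r(y)=(y-m)^{\lceil n/2\rceil}\prod_{i\in O}(y-y_i).$$
The observations in $O$ contribute nothing. For $j\notin O$, $i\in O$ and $\sigma\ge s$,
$$
\frac{|y_j-m|}{m+\sigma}\le|z_j|\le\frac14,\qquad\frac{|y_j-y_i|}{y_i+\sigma}\le1+\frac5{4(1+z_i)}.
$$
Also,
$$
\int_s^\infty\frac{y_j\,d\sigma}{\sigma(y_j+\sigma)}=\log\frac{1+z_j}{1-\lambda m}\le\log\frac2{1-b}.
$$
For small $c_0$, these estimates give
$$\mathcal E\le Ce^{C\Psi}4^{-n}\log\frac2{1-b}\le C2^{-n}\log\frac2{1-b}.$$
Since $W-\hat W\le e^M\mathcal E$, integrating over $\Pi$ proves the first claim.

For the second, we use the argument of Blum and Kalai [16]. If $b^*$ is the best bet, then every bet $(tb^*+b')/(t+1)$ with $b'\in(0,1)$ has wealth at least $e^{M-1}$. Hence $e^M\lesssim t^{a_*}H(m)$, and so
$$H-\hat H\lesssim t^{2a_*}H^2e^{-cn}.$$
At an endpoint of $I_t(\delta/(1+\varepsilon))$ lying in $(0,1)$, we have $H=(1+\varepsilon)/\delta$. Our choice of $n$ then gives $\hat H\ge1/\delta$ there. Since $\hat I_t(\delta)$ is an interval containing $\hat\mu$, the inclusion follows. ∎
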